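\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Bad}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A homotopy principle for spherical designs of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spherical designs, frame homotopy problem, level sets, covering dimension}
\subjclass[2020]{Primary: 05B30; Secondary: 41A55, 55R80}

\begin{abstract}
Let $S^d$ be the unit sphere and let $N\ge A(k+1)t^d$, where $A$ depends only on $d$. We prove that every $k$-dimensional family of $N$-point configurations in $S^d$ can be deformed into a family of spherical $t$-designs. The deformation can be chosen to fix any subfamily consisting of designs of strength $3t$, or of $t$-designs whose covering radius is a small enough multiple of $(k+1)^{-1/d}t^{-1}$. The bound on $N$ has the optimal order in both $t$ and $k$. The case $k=0$ is the existence theorem of Bondarenko, Radchenko, and Viazovska, and the case $k=1$ is an analogue in every strength of the solution of the frame homotopy problem. The proof orders the points along a broken geodesic and relocates them a few at a time, following a Sturmian sequence.
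\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper proves a homotopy principle that compares the space of spherical designs with the space of all configurations of points on the sphere. It may be read as a version with parameters of the existence theorem of Bondarenko, Radchenko, and Viazovska \cite{BRV13}, and as an extension to arbitrary strength of the connectivity theorems known for tight frames \cite{CMS17, NS21}.

We begin with the existence theory. Let $\sigma$ be the invariant probability measure on the unit sphere $S^d\subset\R^{d+1}$, $d\ge1$. A configuration $x=(x_1,\dots,x_N)\in(S^d)^N$ is a \emph{spherical $t$-design}, or a design of \emph{strength} $t$, if
\begin{equation}\label{eq:design}
\frac1N\sum_{i=1}^N g(x_i)=\int_{S^d}g\,d\sigma
\end{equation}
for every polynomial $g$ of degree at most $t$. Our points are labelled and are allowed to coincide. We write $\D_N(t)\subset(S^d)^N$ for the space of $t$-designs. Delsarte, Goethals, and Seidel \cite{DGS77} showed that $\D_N(t)$ is empty unless $N\ge c_dt^d$, and Seymour and Zaslavsky \cite{SZ84} showed that it is non-empty for large $N$. Korevaar and Meyers \cite{KM93} conjectured that $C_dt^d$ points are enough. It is proved in \cite{BRV13} that $\D_N(t)$ is non-empty for every $N\ge C_dt^d$.

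The next question is whether one design can be deformed into another. For $t=2$ the designs are the unit norm tight frames whose vectors sum to zero. For unit norm tight frames this question is the frame homotopy problem \cite{DS06}, which was solved by Cahill, Mixon, and Strawn \cite{CMS17}. Needham and Shonkwiler \cite{NS21} treated complex frames by viewing them as a level set of a moment map, so that the methods of symplectic geometry \cite{Kir84} apply. Further connectivity results for frames have been obtained by Caine, Needham, and Shonkwiler \cite{CNS25} and by Mare \cite{Mar26}. In higher strength there is no comparable symplectic description, and there are designs which cannot be deformed at all except by rotation \cite{Ban87}. We know of no earlier result on deforming one design into another that is uniform in $t$. Our main theorem gives one, for the optimal number of points and in families of any dimension.

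\begin{theorem}\label{theorem:main}
For $d\ge1$ and $\eta>0$ there is a constant $A=A(d,\eta)$ with the following property. Let $t\ge1$, $t'\ge(2+\eta)t$ and $k\ge0$ be integers, and let
\[
N\ge A\,(k+1)\,t^d .
\]
If $(K,K_0)$ is a finite CW pair with $\dim K\le k$, then every map
\[
(K,K_0)\longrightarrow\big((S^d)^N,\ \D_N(t')\big)
\]
is homotopic, relative to $K_0$, to a map into $\D_N(t)$. In particular:
\begin{enumerate}
\item if $N\ge 2At^d$, any two elements of $\D_N(t')$ are joined by a path in $\D_N(t)$;
\item if $N\ge A(k+1)(t')^d$ and $j<k$, the image of $H_j(\D_N(t');\Z)$ in $H_j(\D_N(t);\Z)$ is mapped isomorphically onto $H_j((S^d)^N;\Z)$.
\end{enumerate}
\end{theorem}

The linear dependence on $k$ cannot be improved (Proposition~\ref{prop:sharp}). A design of strength $t'$ has at least $c_d(t')^d$ points, so the condition in (1) holds automatically once $t'/t$ is large. Hence \emph{any} two designs of strength $t'$ with the same number of points are joined by a path of designs of strength $\lfloor c'_dt'\rfloor$, with $c_d'>0$. Some loss of strength is unavoidable in this last statement (Remark~\ref{remark:circle}).

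There is no loss of strength if the designs have no large holes, or if we may add a few points. The \emph{covering radius} of a configuration is the greatest distance from a point of $S^d$ to the configuration. For a $t$-design it is always at most $C_d/t$ \cite{Yud95, Rei00}.

\begin{theorem}\label{theorem:no-loss}
There are constants $\varepsilon,A>0$, depending only on $d$, such that the following hold for all $t\ge1$, $k\ge0$ and $N\ge 1$. Let $(K,K_0)$ be a finite CW pair with $\dim K\le k$ and $K_0\ne\emptyset$, and let $x:(K,K_0)\to((S^d)^N,\D_N(t))$ be a map.
\begin{enumerate}
\item If every design in $x(K_0)$ has covering radius at most $\varepsilon(k+1)^{-1/d}t^{-1}$, then $x$ is homotopic, relative to $K_0$, to a map into $\D_N(t)$.
\item If $v$ is a design of strength $3t$ with $M\ge A(k+1)t^d$ points, then the map $(x,v):K\to(S^d)^{N+M}$ is homotopic, relative to $K_0$, to a map into $\D_{N+M}(t)$.
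\end{enumerate}
\end{theorem}

For example, any two $t$-designs with $N$ points become connected through $t$-designs after $O_d(t^d)$ fixed points are added to both, however large $N$ is. We stress what is not proved here: we do not show that the whole space $\D_N(t)$ is connected for large $N$. Our argument does not start from a design concentrated near the critical set of a polynomial of degree $t$, unless points are added as in (2).

We now outline the proof. We regard $\D_N(t)$ as the zero set of the map $\mu(x)=\sum_i\delta_{x_i}$, which takes values in the dual of the space of polynomials of mean zero. The first step replaces this zero set by a larger set of approximate designs, on which $\mu$ is small and its differential is surjective with a definite bound. Any family in this larger set can be pushed into $\mu^{-1}(0)$ by the iteration of Graves \cite{Gra50}. The second step, which is the main one, deforms a given family through approximate designs to a fixed, evenly spread configuration. We sort the points along a broken geodesic that passes near every point of the sphere. We then relocate a proportion $s$ of them, chosen by a Sturmian sequence of slope $s$, and let $s$ run from $0$ to $1$. Summation by parts along the broken geodesic bounds the error. Over a $k$-dimensional parameter space the sorting and the relocation cannot be made continuous for all the points at once, but they can for all but $2k+2$ of them. Each exceptional point can be compensated by $O(t^d)$ others, and this accounts for the bound on $N$.

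From \cite{BRV13} we take the norm $\int|\nabla g|\,d\sigma$ and the use of equal-area partitions together with Marcinkiewicz--Zygmund inequalities for gradients. The designs of \cite{BRV13} are produced by a degree argument, which does not give a continuous choice or connect two given solutions, so we use a different mechanism. The control of the exceptional points rests on the coverings that Ostrand \cite{Ost65} introduced, following Kolmogorov, in connection with Hilbert's thirteenth problem. The balance property of Sturmian sequences goes back to Morse and Hedlund \cite{MH40}.

Two questions remain for future work. One is the connectivity of $\D_N(t)$ itself, mentioned above. The other is the extension to projective and unitary designs, where we expect the same method to work.

The paper is organized as follows. Section~\ref{sec:background} fixes notation and states a single result, Theorem~\ref{theorem:sampling}, which contains both theorems above. Section~\ref{sec:correction} reduces it to the construction of approximate designs. Section~\ref{sec:geodesic} carries out that construction and completes the proofs. The estimates for polynomials, which are of a standard kind, are proved in the Appendix.

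\section{Background: spherical designs and sampling configurations}\label{sec:background}

Fix $d\ge1$ and $t\ge1$, and write $S=S^d$. The letter $C$ denotes positive constants that depend only on $d$ and may change from line to line. A \emph{cap} $B(a,r)$ is a closed geodesic ball in $S$. Let $\Pol$ be the space of polynomial functions on $S$ of degree at most $t$ and of mean zero, with the norm
\[
\|g\|=\int_S|\nabla g|\,d\sigma ,
\]
and let $\|\cdot\|_*$ be the dual norm on $\Pol^*$. We define
\[
\mu:S^N\to\Pol^*,\qquad \mu(x)(g)=\sum_{i=1}^Ng(x_i),
\]
so that $\D_N(t)=\mu^{-1}(0)$. For $g\in\Pol$ we put $\osc g=\max g-\min g$, so that $|g|\le\osc g$, and
\[
M_1g(a)=\max_{B(a,1/t)}|\nabla g|,\qquad M_2g(a)=\max_{B(a,1/t)}\big(|\nabla g|+|\nabla^2g|\big).
\]

We call a finite measure $\nu$ on $S$ \emph{$m$-bounded} if $\nu(B)\le mt^{-d}$ for every cap $B$ of radius $1/t$. The measure $\sigma$ is $C$-bounded, and a measure of total mass $b$ is $bt^d$-bounded. If the mass of an $m$-bounded measure is moved through distances at most $1/t$, the result is $Cm$-bounded.

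\begin{lemma}\label{lemma:polynomial}
Let $g\in\Pol$.
\begin{enumerate}
\item If $\nu$ is $m$-bounded, then $\int M_1g\,d\nu\le Cm\|g\|$ and $\int M_2g\,d\nu\le Cmt\|g\|$.
\item We have $\osc g\le Ct^{d-1}\|g\|$.
\item If $x\in\D_N(t)$, then $\sum_i\delta_{x_i}$ is $CN$-bounded.
\end{enumerate}
\end{lemma}

The next notion says that $\mu$ is a submersion at $x$ in a quantitative way. One may think of $m$ as the number of points available for making corrections.

\begin{definition}\label{def:sampling}
Let $m>0$ and $0<\gamma\le1$. A configuration $x\in S^N$ is \emph{$(m,\gamma)$-sampling} if there are weights $w_1,\dots,w_N\in[0,1]$ such that $\sum_iw_i\delta_{x_i}$ is $m$-bounded and
\[
\sum_{i=1}^Nw_i|\nabla g(x_i)|\ge\gamma m\|g\|\qquad\text{for all }g\in\Pol .
\]
\end{definition}

Weights may be zero, so this property is preserved when points are added to $x$. We have two sources of examples.

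\begin{lemma}\label{lemma:examples}
There are constants $C_*\ge1$ and $\varepsilon_*,\gamma_*>0$, depending only on $d$, such that the following hold.
\begin{enumerate}
\item A design of strength $t'\ge(2+\eta)t$ with $N$ points is $(C_*N,\gamma)$-sampling, where $\gamma>0$ depends only on $d$ and $\eta$.
\item If $0<\varepsilon\le\varepsilon_*$, a configuration of covering radius at most $\varepsilon/t$ is $(C_*(t/\varepsilon)^d,\gamma_*)$-sampling.
\end{enumerate}
\end{lemma}

Both lemmas are proved in the Appendix. The general form of our result is the following.

\begin{theorem}\label{theorem:sampling}
For $0<\gamma\le1$ there is a constant $A=A(d,\gamma)$ with the following property. Suppose that $N$ and $m$ are both at least $A(k+1)t^d$, and let $(K,K_0)$ be a finite CW pair with $\dim K\le k$. If $x:K\to S^N$ maps $K_0$ into the set of $(m,\gamma)$-sampling $t$-designs, then $x$ is homotopic, relative to $K_0$, to a map into $\D_N(t)$.
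\end{theorem}

\section{Reduction via approximate designs}\label{sec:correction}

In this section we show that, for the purpose of proving Theorem~\ref{theorem:sampling}, the zero set of $\mu$ may be replaced by the set of sampling configurations on which $\mu$ is small. Both the size of the error and the number of points available to correct it are allowed to vary with the parameter.

\begin{proposition}\label{prop:correction}
For $0<\gamma\le1$ there is a constant $c=c(d,\gamma)>0$ with the following property. Let $K$ be a compact metric space, and let $x:K\to S^N$ and $m:K\to(0,\infty)$ be continuous. Suppose that, for every $z\in K$, the configuration $x(z)$ is $(m(z),\gamma)$-sampling and
\[
\|\mu(x(z))\|_*\le c\,m(z)/t .
\]
Then $x$ is homotopic to a map into $\D_N(t)$, by a homotopy that is stationary at every $z$ with $x(z)\in\D_N(t)$.
\end{proposition}

\begin{proof}
We often drop $z$ from the notation. For $u=(u_1,\dots,u_N)$ with $u_i\in T_{x_i}S$, write $|u|=\max_i|u_i|$. Given weights $w_i$, define $F_z(u)$ and $L_zu$ in $\Pol^*$ by
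\[
F_z(u)(g)=\sum_ig\big(\exp_{x_i}(w_iu_i/t)\big),\qquad (L_zu)(g)=\frac1t\sum_iw_i\langle\nabla g(x_i),u_i\rangle .
\]
Thus $F_z(0)=\mu(x(z))$, and $L_z$ is the differential of $F_z$ at $0$. We establish three statements.
\begin{enumerate}
\item There is a continuous map $w:K\to[0,1]^N$ such that, for all $z$ and all $g\in\Pol$,
\[
\sum_iw_i|\nabla g(x_i)|\ge\tfrac12\gamma m\|g\|,\qquad \sum_iw_iM_2g(x_i)\le Cmt\|g\| .
\]
\item For these weights, $L_z$ has a right inverse $R_z$, not necessarily linear, such that $R_z\xi$ is continuous in $(z,\xi)$ and $|R_z\xi|\le4t\|\xi\|_*/(\gamma m)$.
\item There is a constant $C_0=C_0(d)$ such that, whenever $|u|,|u'|\le\theta\le1$,
\[
\|F_z(u')-F_z(u)-L_z(u'-u)\|_*\le C_0\,\theta\,m\,t^{-1}|u'-u| .
\]
\end{enumerate}

Assume these for the moment. Put $\theta=\min\{1,\gamma/(8C_0)\}$ and $c=\gamma\theta/8$, and define
\[
u^0=0,\qquad u^{n+1}=u^n-R_z\big(F_z(u^n)\big).
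\]
Then $L_z(u^{n+1}-u^n)=-F_z(u^n)$. As long as $|u^n|$ and $|u^{n+1}|$ are at most $\theta$, statements (2) and (3) give $\|F_z(u^{n+1})\|_*\le\frac12\|F_z(u^n)\|_*$. By induction, therefore,
\[
\|F_z(u^n)\|_*\le2^{-n}cm/t,\qquad |u^{n+1}-u^n|\le2^{-n-1}\theta .
\]
So the $u^n$ converge uniformly in $z$ to a continuous $u$ with $F_z(u)=0$. Where $\mu(x(z))=0$, all the $u^n$ vanish. The required homotopy is $\exp_{x_i}(\alpha w_iu_i/t)$ for $0\le\alpha\le1$.

It remains to prove the three statements. For the first, fix $z_0\in K$ and take weights for $x(z_0)$ as in Definition~\ref{def:sampling}. By Lemma~\ref{lemma:polynomial}(1), they satisfy both inequalities at $z_0$ with a factor of two to spare. The unit sphere of $\Pol$ is compact, so the same weights satisfy both inequalities near $z_0$. The inequalities are convex conditions on $w$, and a partition of unity gives a continuous choice.

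For the second statement, the image of the ball $\{|u|\le1\}$ under $L_z$ is a compact convex set whose support function is $g\mapsto t^{-1}\sum_iw_i|\nabla g(x_i)|$. By (1) this image contains the ball of radius $\gamma m/(2t)$ in $\Pol^*$. Choose $1<p<\infty$ with $N^{1/p}\le2$, and let $R_z\xi$ be the solution of $L_zu=\xi$ that minimizes $(\sum_i|u_i|^p)^{1/p}$. This norm lies between $|u|$ and $2|u|$, which gives the bound. The minimizer is unique because the norm is strictly convex. It is continuous in $(z,\xi)$ because the $L_z$ form a continuous family of surjective linear maps.

For the third statement, the second derivatives of the function $v\mapsto g(\exp_{x_i}v)$ on the ball $|v|\le1/t$ are bounded by $CM_2g(x_i)$. Hence the value on $g$ of the functional in (3) is at most
\[
C\,\theta\,|u'-u|\,t^{-2}\sum_iw_i^2M_2g(x_i)
\]
in absolute value. Now use $w_i^2\le w_i$ and (1).
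\end{proof}

\section{Approximate designs via a broken geodesic}\label{sec:geodesic}

By the previous section, it is enough to deform a given family into one that satisfies the hypotheses of Proposition~\ref{prop:correction}. We first describe how to order the points of a configuration and how to select a given proportion of them. We then show that the selected points behave like the corresponding fraction of the whole configuration. Finally we make these choices depend continuously on a parameter.

Let $0<\delta\le1/4$, to be chosen later, and put $\lambda=\delta/t$. The constants $C$ do not depend on $\delta$. Take a maximal $\lambda$-separated subset of $S$, and join two of its points by an edge if their distance is at most $2\lambda$. The caps of radius $\lambda$ about these points cover $S$, so the resulting graph is connected. Its vertices have degree at most $C$. A walk around a spanning tree visits every vertex at least once and at most $C$ times. We obtain the vertices $a_1,\dots,a_J$ of a broken geodesic such that
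\begin{equation}\label{eq:geodesic}
\bigcup_jB(a_j,\lambda)=S,\qquad \dist(a_j,a_{j+1})\le2\lambda,\qquad \sum_j\delta_{a_j}\text{ is }C\lambda^{-d}\text{-bounded}.
\end{equation}

We say that $T\in[0,1]^N$ is \emph{$s$-balanced} if
\[
\Big|\sum_{r=1}^n(T_r-s)\Big|\le2\qquad\text{for }1\le n\le N .
\]

\begin{lemma}\label{lemma:Sturmian}
There is a continuous path $T:[0,1]\to[0,1]^N$ from $(0,\dots,0)$ to $(1,\dots,1)$ such that each $T(s)$ is $s$-balanced and has at most two coordinates outside $\{0,1\}$.
\end{lemma}

\begin{proof}
Fix an irrational $\beta\in(0,1)$ and put
\[
T^0_r(s)=\lfloor rs+\beta\rfloor-\lfloor(r-1)s+\beta\rfloor\in\{0,1\}.
\]
This has the required values at $s=0$ and $s=1$. The sum of its first $n$ coordinates is $\lfloor ns+\beta\rfloor$, which is within $1$ of $ns$. The map $T^0$ has finitely many jumps, all in $(0,1)$. Since $\beta$ is irrational, no two of the functions $\lfloor rs+\beta\rfloor$ jump at the same $s$, so at most two coordinates of $T^0$ change at each jump. Now interpolate linearly on disjoint intervals of length less than $1/N$ around the jumps.
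\end{proof}

\begin{proposition}\label{prop:thinning}
Let $p_1,\dots,p_N\in S$, let $1\le j_1\le\dots\le j_N\le J$ be integers, and let $T\in[0,1]^N$ be $s$-balanced, with $0\le s\le1$. Suppose that there is a set $\Bad$ of at most $b$ indices such that
\[
\dist(p_r,a_{j_r})\le2\lambda\quad\text{and}\quad T_r\in\{0,1\}\qquad\text{for all }r\notin\Bad .
\]
\begin{enumerate}
\item If $\sum_r\delta_{p_r}$ is $m$-bounded, then for all $g\in\Pol$,
\[
\Big|\sum_r(T_r-s)g(p_r)\Big|\le\frac Ct\Big(\delta sm+\delta^{-d}(b+1)t^d\Big)\|g\| .
\]
\item If $p$ is $(m,\gamma)$-sampling, then there are weights $w'_r\in[0,1]$, vanishing unless $r\notin\Bad$ and $T_r=1$, such that $\sum_rw'_r\delta_{p_r}$ is $Csm$-bounded and, for all $g\in\Pol$,
\[
\sum_rw'_r|\nabla g(p_r)|\ge\Big((\gamma-C\delta)sm-C\delta^{-d}(b+1)t^d\Big)\|g\| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The indices $r$ with $j_r=j$ form an interval $I_j$. Suppose that it has $n_j$ elements outside $\Bad$ and $b_j$ elements in $\Bad$. Since $T$ is $s$-balanced,
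\begin{equation}\label{eq:cell}
\Big|\sum_{r\in I_j}T_r-s(n_j+b_j)\Big|\le4 .
\end{equation}
By \eqref{eq:geodesic} and Lemma~\ref{lemma:polynomial}(1),
\begin{equation}\label{eq:rounding}
\sum_j(4+b_j)M_1g(a_j)\le C\delta^{-d}(b+1)t^d\|g\| .
\end{equation}

For (1), we first replace each $p_r$ by $a_{j_r}$. Summation by parts, Lemma~\ref{lemma:polynomial}(2) and \eqref{eq:rounding} give
\begin{align*}
\Big|\sum_r(T_r-s)g(a_{j_r})\Big|&\le2|g(a_J)|+2\sum_{j<J}|g(a_{j+1})-g(a_j)|\\
&\le2\osc g+4\lambda\sum_jM_1g(a_j)\le C\delta^{-d}(b+1)t^{d-1}\|g\| .
\end{align*}
We now estimate the error made in this replacement. The indices in $\Bad$ contribute at most $b\osc g\le Cbt^{d-1}\|g\|$. For $r\in I_j\setminus\Bad$ we have $|g(p_r)-g(a_j)|\le2\lambda M_1g(a_j)$, and \eqref{eq:cell} gives
\[
\sum_{r\in I_j\setminus\Bad}|T_r-s|\le\sum_{r\in I_j}T_r+sn_j\le2sn_j+b_j+4 .
\]
The measure $\sum_jn_j\delta_{a_j}$ is $Cm$-bounded. By Lemma~\ref{lemma:polynomial}(1) and \eqref{eq:rounding}, the indices outside $\Bad$ therefore contribute at most $C\lambda\big(sm+\delta^{-d}(b+1)t^d\big)\|g\|$. This proves (1).

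For (2), let $w_r$ be weights for $p$ as in Definition~\ref{def:sampling}, and put $W_j=\sum_{r\in I_j\setminus\Bad}w_r\le n_j$. By \eqref{eq:cell}, at least $sn_j-4-b_j$ indices in $I_j\setminus\Bad$ have $T_r=1$. We can therefore give these indices weights $w'_r\in[0,1]$ whose sum is
\[
W'_j=\max\{0,\ sW_j-4-b_j\}.
\]
The measure $\sum_jW_j\delta_{a_j}$ is $Cm$-bounded and $W'_j\le sW_j$, so $\sum_rw'_r\delta_{p_r}$ is $Csm$-bounded. For $r\in I_j\setminus\Bad$, the numbers $|\nabla g(p_r)|$ and $|\nabla g(a_j)|$ differ by at most $2\lambda M_2g(a_j)$. Also $2\lambda\sum_jW_jM_2g(a_j)\le C\delta m\|g\|$ by Lemma~\ref{lemma:polynomial}(1). It follows that
\begin{align*}
\sum_rw'_r|\nabla g(p_r)|&\ge\sum_jW'_j|\nabla g(a_j)|-C\delta sm\|g\|\\
&\ge s\sum_{r\notin\Bad}w_r|\nabla g(p_r)|-C\delta sm\|g\|-\sum_j(4+b_j)M_1g(a_j).
\end{align*}
Finally, $\sum_{r\in\Bad}w_r|\nabla g(p_r)|\le Cbt^d\|g\|$. The sampling inequality for $p$ and \eqref{eq:rounding} now give (2).
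\end{proof}

We can now construct the approximate designs.

\begin{proposition}\label{prop:approximation}
For $0<\gamma\le1$ there is a constant $\gamma'=\gamma'(d,\gamma)\in(0,1]$ such that, for every $c>0$, the following holds for some $A=A(d,\gamma,c)$. Under the hypotheses of Theorem~\ref{theorem:sampling}, there are a map $x':K\to S^N$, homotopic to $x$ relative to $K_0$, and a continuous function $m':K\to(0,\infty)$ such that each $x'(z)$ is $(m'(z),\gamma')$-sampling and
\[
\|\mu(x'(z))\|_*\le c\,m'(z)/t .
\]
\end{proposition}

\begin{proof}
We will choose $\delta$ small in terms of $d,\gamma,c$, and then $A$ large in terms of $d,\gamma,c,\delta$.

There is a self-map of $K$, homotopic to the identity relative to $K_0$, that sends a neighborhood $U$ of $K_0$ into $K_0$. After composing $x$ with it, we may assume that $x(z)$ is an $(m,\gamma)$-sampling $t$-design for every $z\in U$. Choose a continuous function $s:K\to[0,1]$ that equals $0$ on $K_0$ and $1$ outside $U$. If $K_0$ is empty, take $s=1$. We prove the following statements in turn.
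\begin{enumerate}
\item There are a constant $C_1=C_1(d)\ge1$ and a configuration $y\in S^N$ such that $\sum_r\delta_{y_r}$ is $C_1N$-bounded, $y$ is $(C_1N,1/(2C_1))$-sampling, and $\|\mu(y)\|_*\le C\delta N/t$. Moreover, there are integers $j'_1\le\dots\le j'_N$ with $\dist(y_r,a_{j'_r})\le\lambda$.
\item There is a map $x':K\to S^N$, homotopic to $x$ relative to $K_0$, with the following property. For each $z\in K$ there are a permutation $r\mapsto i(r)$, integers $1\le j_1\le\dots\le j_N\le J$, and a set $\Bad$ of at most $2k+2$ indices, such that for $r\notin\Bad$, writing $p_r=x_{i(r)}(z)$ and $T_r=T_r(s(z))$,
\[
\dist(p_r,a_{j_r})\le2\lambda,\qquad T_r\in\{0,1\},\qquad
x'_{i(r)}(z)=\begin{cases}p_r&\text{if }T_r=0,\\ y_r&\text{if }T_r=1.\end{cases}
\]
Here $T$ is the path of Lemma~\ref{lemma:Sturmian}.
\item The map $x'$ satisfies the conclusion of the proposition.
\end{enumerate}

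For the first statement, we use the fact that $S$ can be partitioned into $N$ measurable sets $Y_1,\dots,Y_N$ of measure $1/N$ and diameter at most $CN^{-1/d}$ \cite{Leo09}. For $A$ large these diameters are at most $\lambda$. Choose $y_r\in Y_r$. The measure $\sum_r\delta_{y_r}$ is obtained from $N\sigma$ by moving mass through distances at most $\lambda$, so it is $C_1N$-bounded for some $C_1=C_1(d)\ge1$. Comparing values at $y_r$ with averages over $Y_r$, we find
\[
\Big|\sum_rg(y_r)\Big|\le N\lambda\int M_1g\,d\sigma,\qquad
\sum_r|\nabla g(y_r)|\ge N\|g\|-N\lambda\int M_2g\,d\sigma .
\]
By Lemma~\ref{lemma:polynomial}(1), the first quantity is at most $C\delta Nt^{-1}\|g\|$. The second is at least $N\|g\|/2$ if $\delta$ is small. Assign to each $y_r$ a vertex $a_{j'_r}$ within distance $\lambda$, and renumber so that the $j'_r$ are non-decreasing.

For the second statement we use Ostrand's theorem \cite{Ost65}. For a compact metric space of covering dimension at most $k$, any open cover, and any $N\ge k+1$, it provides $N$ finite families of open sets with these properties: each family refines the cover, the members of each family have pairwise disjoint closures, and any $k+1$ of the families together cover the space. Taking closures, we obtain closed sets $E_1,\dots,E_N\subset K$ such that
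\begin{itemize}
\item each $E_i$ is a finite disjoint union of closed pieces $E$, and each image $x_i(E)$ has diameter at most $\lambda$;
\item each point of $K$ lies in all but at most $k$ of the $E_i$.
\end{itemize}
Call an index $i$ \emph{regular} at $z$ if $z\in E_i$.

We first define the ordering. For each piece $E$ of $E_i$, choose $j(E)$ such that $x_i(E)\subset B(a_{j(E)},2\lambda)$, and put $h_i=j(E)+i/(2N)$ on $E$. Extend $h_i$ to a continuous function $K\to[1,J+\frac12]$. If $i\ne i'$ are both regular at $z$, then $|h_i(z)-h_{i'}(z)|\ge1/(2N)$. Let $H:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,-1/(5N)]$ and to $1$ on $[1/(5N),\infty)$. Define a continuous substitute for the rank of $h_i$ by
\[
\rho_i(z)=1+\sum_{i'\ne i}H\big(h_i(z)-h_{i'}(z)\big)\in[1,N].
\]
Extend $T_r(s)$ to real $r\in[1,N]$ by linear interpolation, and put
\[
\tau_i(z)=T_{\rho_i(z)}(s(z))\in[0,1].
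\]

We next define the motion of the points. Fix $e\in S$. On each piece of $E_i$ the map $x_i$ has small image, so $x_i|_{E_i}$ is homotopic to the constant map $e$. By Borsuk's homotopy extension theorem, there is a map $\Gamma_i:K\times[0,1]\to S$ with $\Gamma_i(z,0)=x_i(z)$ for all $z$ and $\Gamma_i(z,1)=e$ for $z\in E_i$. Choose a path $Q:[0,N]\to SO(d+1)$ with $Q(0)=I$ and $Q(r)e=y_r$ for $r=1,\dots,N$. Set
\begin{equation}\label{eq:def-x'}
x'_i(z)=Q\big(\tau_i(z)\rho_i(z)\big)\,\Gamma_i\big(z,\tau_i(z)\big).
\end{equation}
Replacing every $\tau_i$ by $\alpha\tau_i$, for $0\le\alpha\le1$, gives a homotopy from $x$ to $x'$. It is stationary on $K_0$, where all the $\tau_i$ vanish.

Now fix $z$. Choose the permutation so that $h_{i(1)}(z)\le\dots\le h_{i(N)}(z)$, and put $j_r=\lfloor h_{i(r)}(z)\rfloor$. Call $i$ \emph{crowded} if $|h_i(z)-h_{i'}(z)|<1/(5N)$ for some $i'\ne i$. If $i$ is regular and crowded, then such an $i'$ is not regular. Each non-regular index arises in this way from at most one regular index, because $2/(5N)<1/(2N)$. Hence at most $2k$ indices are non-regular or crowded. Let $\Bad$ consist of those $r$ for which $i(r)$ is non-regular or crowded, together with the at most two $r$ for which $T_r\notin\{0,1\}$. If $r\notin\Bad$, then $\dist(p_r,a_{j_r})\le2\lambda$, $\rho_{i(r)}(z)=r$ and $\tau_{i(r)}(z)=T_r$. Formula \eqref{eq:def-x'} then gives the asserted value of $x'_{i(r)}(z)$.

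For the third statement, fix $z$, write $s=s(z)$, and put
\[
\bar m=(1-s)m+sC_1N .
\]
This is continuous in $z$, and it satisfies $\bar m\ge sN$ and $\bar m\ge A(k+1)t^d$. If $s<1$, then $p$ is an $(m,\gamma)$-sampling $t$-design. If $s=1$, then all the $T_r$ equal $1$, and the terms below that involve $p$ are absent.

Apply Proposition~\ref{prop:thinning}(2) to $y$ with the $s$-balanced vector $(T_r)$, and to $p$ with the $(1-s)$-balanced vector $(1-T_r)$. The two systems of weights have disjoint supports, and by statement (2) they are carried by points of $x'(z)$. Together they give weights $w'_i\in[0,1]$ such that $\sum_iw'_i\delta_{x'_i}$ is $C_2\bar m$-bounded, where $C_2=C_2(d)\ge1$, and
\[
\sum_iw'_i|\nabla g(x'_i)|\ge\big(\gamma_1-C\delta-C\delta^{-d}A^{-1}\big)\,\bar m\,\|g\|,\qquad \gamma_1=\min\Big\{\gamma,\frac1{2C_1}\Big\}.
\]
For $\delta$ small and $A$ large, the expression in parentheses is at least $\gamma_1/2$. Thus $x'(z)$ is $(m',\gamma')$-sampling, with $m'=C_2\bar m$ and $\gamma'=\gamma_1/(2C_2)$. Note that $\gamma'$ does not depend on $c$.

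It remains to bound $\mu(x'(z))$. By statement (2), $\mu(x'(z))(g)$ differs by at most $(2k+2)\osc g$ from $\sum_r\big((1-T_r)g(p_r)+T_rg(y_r)\big)$. This sum equals
\[
(1-s)\mu(p)(g)+s\mu(y)(g)+\sum_r(T_r-s)g(y_r)-\sum_r(T_r-s)g(p_r).
\]
The first term is zero, and the second is bounded by statement (1). Proposition~\ref{prop:thinning}(1) applies to the last two terms, since $\sum_r\delta_{y_r}$ is $C_1N$-bounded and, when $s<1$, $\sum_r\delta_{p_r}$ is $CN$-bounded by Lemma~\ref{lemma:polynomial}(3). Using Lemma~\ref{lemma:polynomial}(2) for the oscillation, we conclude that
\[
\|\mu(x'(z))\|_*\le\frac Ct\Big(\delta sN+\delta^{-d}(k+1)t^d\Big)\le C\big(\delta+\delta^{-d}A^{-1}\big)\frac{m'}t .
\]
For $\delta$ small and $A$ large, this is at most $cm'/t$.
\end{proof}

The theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{theorem:sampling}]
Take $\gamma'$ from Proposition~\ref{prop:approximation}, then $c=c(d,\gamma')$ from Proposition~\ref{prop:correction}, and then $A=A(d,\gamma,c)$. Proposition~\ref{prop:approximation} deforms $x$, relative to $K_0$, to a map $x'$ that satisfies the hypotheses of Proposition~\ref{prop:correction}. The latter deforms $x'$ into $\D_N(t)$. This second homotopy is stationary on $K_0$, because $x'=x$ takes values in $\D_N(t)$ there.
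\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The main assertion follows from Theorem~\ref{theorem:sampling} and Lemma~\ref{lemma:examples}(1). Since $S^N$ is path connected, (1) is the case $(K,K_0)=([0,1],\{0,1\})$.

For (2), every class in $H_j(S^N;\Z)$ is carried by a map from a finite complex of dimension at most $j$. The main assertion, with $K_0=\emptyset$ and with $t'$ in place of $t$, deforms this map into $\D_N(t')$. This proves surjectivity. Suppose now that a $j$-cycle in $\D_N(t')$ bounds in $S^N$. The cycle and a bounding chain are carried by a map $(K,K_0)\to(S^N,\D_N(t'))$ with $\dim K\le j+1\le k$. Deforming this map into $\D_N(t)$ relative to $K_0$ shows that the cycle bounds in $\D_N(t)$. This proves injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:no-loss}]
For (1), put $\varepsilon_k=\varepsilon(k+1)^{-1/d}$ with $\varepsilon\le\varepsilon_*$. By Lemma~\ref{lemma:examples}(2), the designs in $x(K_0)$ are $(m,\gamma_*)$-sampling with $m=C_*\varepsilon^{-d}(k+1)t^d$. Since $N$ caps of radius $\varepsilon_k/t$ cover $S$, we also have $N\ge C^{-1}\varepsilon^{-d}(k+1)t^d$. Theorem~\ref{theorem:sampling} applies once $\varepsilon$ is small enough in terms of $d$.

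For (2), Lemma~\ref{lemma:examples}(1) shows that $v$ is $(C_*M,\gamma)$-sampling, with $\gamma$ depending only on $d$. The same is then true of the $t$-design $(x(z),v)$ for every $z\in K_0$, and Theorem~\ref{theorem:sampling} applies again.
\end{proof}

We finish by showing that the number of points cannot be reduced. The next statement concerns a family of dimension $k=jd$.

\begin{proposition}\label{prop:sharp}
Let $1\le j\le N$ and $e\in S$. If the inclusion $S^j\times\{e\}^{N-j}\to S^N$ is homotopic to a map into $\D_N(t)$, then $N\ge C^{-1}jt^d$. Here $S^j$ denotes the $j$-fold product of $S=S^d$.
\end{proposition}

\begin{proof}
The first $j$ coordinates of such a map form a self-map of the closed manifold $S^j$ that is homotopic to the identity, and hence surjective. So some $t$-design has $j$ of its points equal to $e$. Lemma~\ref{lemma:polynomial}(3) gives $j\le CNt^{-d}$.
\end{proof}

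\begin{remark}\label{remark:circle}
Let $d=1$ and $N\ge3$. Every labelling of the regular $N$-gon is a design of strength $N-1$. If a design of strength $t$ has two equal points, then \eqref{eq:design}, applied to the Fej\'er kernel of degree $t$ centered at that point, gives $N\ge2(t+1)$. Hence two labellings with different cyclic orders cannot be joined through designs of strength $t\ge N/2$. So a statement valid for all designs and all $N$ must allow the strength to drop by a constant factor.
\end{remark}

\appendix
\section{Some estimates for spherical polynomials}

Here we prove Lemmas~\ref{lemma:polynomial} and~\ref{lemma:examples}. Estimates of this kind are well known in approximation theory \cite{MNW01, Rei00, DX13}; we include the short proofs in order to have the exact forms used above.

We rely on one result from the literature, the localization of smoothed reproducing kernels \cite{NPW06}, \cite[Section 2.6]{DX13}, which is classical for $d=1$. Let $0<\eta\le1$ and put
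\[
W(x,y)=t^d\big(1+t\dist(x,y)\big)^{-d-1}.
\]
Then there is a kernel $V(x,y)$, a polynomial of degree at most $(1+\eta)t$ in each variable, such that
\begin{equation}\label{eq:kernel}
P(x)=\int_SV(x,y)P(y)\,d\sigma(y),\qquad |V|\le C_\eta W,\qquad |\nabla_xV|\le C_\eta tW
\end{equation}
for all polynomials $P$ of degree at most $t$. The constant $C_\eta$ depends only on $d$ and $\eta$. Summing over dyadic shells about $y$ shows that
\begin{equation}\label{eq:shells}
\int_SW(x,y)\,d\nu(x)\le Cm\qquad\text{for every $m$-bounded }\nu .
\end{equation}

Let $X_l$ run over the vector fields that generate the rotations of the coordinate planes of $\R^{d+1}$. For $g\in\Pol$, the functions $P_l=X_lg$ are polynomials of degree at most $t$. They satisfy $|P_l|\le|\nabla g|$ and $\nabla g=\sum_lP_lX_l$. Therefore
\begin{equation}\label{eq:frame}
|\nabla g|\le\sum_l|P_l|,\qquad |\nabla^2g|\le C\sum_l\big(|P_l|+|\nabla P_l|\big).
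\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemma:polynomial}]
If $x'\in B(x,1/t)$, then $W(x',y)\le CW(x,y)$. So \eqref{eq:kernel} with $\eta=1$ and \eqref{eq:frame} give
\[
M_1g(x)+t^{-1}M_2g(x)\le C\int_SW(x,y)|\nabla g(y)|\,d\sigma(y).
\]
Integrating against $\nu$ and using \eqref{eq:shells} proves (1).

For (2), join a minimum and a maximum of $g$ by a shortest geodesic. Starting at one end, mark points $b_0,b_1,\dots$ on it at intervals of length $1/t$. Then $\osc g\le t^{-1}\sum_nM_1g(b_n)$. A cap of radius $1/t$ contains at most three of the $b_n$, so $\sum_n\delta_{b_n}$ is $3t^d$-bounded, and (1) applies.

Statement (3) is due to Reimer \cite{Rei00}. Let $n\ge C^{-1}t^d$ be the dimension of the space of polynomials of degree at most $\lfloor t/2\rfloor$ on $S$, and let $Z$ be the reproducing kernel of this space at a point $a$. Then $Z(a)=\max|Z|=\int Z^2d\sigma=n$. Bernstein's inequality on great circles gives $|\nabla Z|\le tn/2$, so $Z\ge n/2$ on $B(a,1/t)$. For a $t$-design we have $\sum_iZ(x_i)^2=Nn$. Hence $B(a,1/t)$ contains at most $4N/n$ of its points.
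\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:examples}]
For (1) we may assume that $\eta\le1$. Take all the weights equal to $1$; the required boundedness is Lemma~\ref{lemma:polynomial}(3). The polynomial $y\mapsto V(a,y)P_l(y)$ has degree at most $(2+\eta)t\le t'$. Hence \eqref{eq:design} and \eqref{eq:kernel} give
\[
P_l(a)=\frac1N\sum_iV(a,x_i)P_l(x_i)\qquad\text{for all }a\in S .
\]
Take absolute values, integrate over $a$, and sum over $l$. By \eqref{eq:shells} and \eqref{eq:frame}, we obtain $\|g\|\le CC_\eta N^{-1}\sum_i|\nabla g(x_i)|$, as required.

For (2), suppose that $\varepsilon\le1/4$, and take a maximal $(3\varepsilon/t)$-separated set $\{b_n\}$ in $S$. The caps $B(b_n,\varepsilon/t)$ are disjoint, and each contains a point $q_n$ of the configuration. Give these points weight $1$ and all the others weight $0$. The resulting measure is $C(t/\varepsilon)^d$-bounded. Partition $S$ into measurable sets $V_n\subset B(b_n,3\varepsilon/t)$. For $a\in V_n$ we have
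\[
|\nabla g(a)|\le|\nabla g(q_n)|+4\varepsilon t^{-1}M_2g(a).
\]
Integrating over $S$ and using Lemma~\ref{lemma:polynomial}(1) gives
\[
\|g\|\le C(\varepsilon/t)^d\sum_n|\nabla g(q_n)|+C\varepsilon\|g\| .
\]
For $\varepsilon$ small in terms of $d$, the last term is at most $\|g\|/2$, and (2) follows.
\end{proof}

\end{document}
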